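# A short proof that the linear AFL reduces to the basic case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Mihatsch reduced the linear arithmetic fundamental lemma for non-basic isogeny classes to the basic case. We give a shorter proof in the same generality: every non-archimedean local field, two possibly different quadratic extensions, and every spherical Hecke function. The constant in the reduction formula comes from a $2\times2$ determinant. All Hecke functions are treated at once, without generators of the Hecke algebra or flat models of Hecke correspondences.

## 1. Introduction

The linear arithmetic fundamental lemma (AFL) was conjectured by W. Zhang and Q. Li [Li1], and extended to two different quadratic fields by Howard and Li [HL]. In the basic case it is known for $\mathrm{GL}_2$ [Li1, HL] and for the unit function on $\mathrm{GL}_4$ [Li2, Li3].

Li and Mihatsch [LM, Thms. 1.2, 2.12, 3.12, Cor. 3.13] reduced the non-basic case to the basic one by proving product formulas for both sides. For equal quadratic fields, the formula for orbital integrals is due to Guo [G]. As far as I know, [LM] contains the only proof of the reduction.

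What is new here is the proof. We keep the starting point of [LM], the classical Serre–Tate coordinates, and replace the rest by two observations.

1. **The constant is a product of $2\times2$ determinants.** Each is an affine function of one eigenvalue, with an evident slope and an evident zero (§4). This replaces [LM, §4.4], which uses a block matrix along a chain of isogenies, Dieudonné modules, and a comparison of six maps to compute the square of the constant.

2. **On the closed Serre–Tate fibre, all Hecke correspondences are supported on one irreducible subgroup.** The equations of the special cycles can therefore be traded for those of the zero section, at the cost of that constant. What remains is the definition of the constant term (§5). This removes the need for the flatness result [LM, Prop. 3.5] and for both appendices of [LM].

Properness of the intersections also reduces to the basic case, where it takes a few lines. No result of [LM] is used.

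## 2. Definitions and statement

Let $F$ be a non-archimedean local field with integers $O$, uniformizer $\pi$ and residue field $\mathbb F_q$. Put $k=\overline{\mathbb F}_q$. For lattices $\Lambda'\subset\Lambda$, write $[\Lambda:\Lambda']$ for the length of $\Lambda/\Lambda'$, and extend this additively to all pairs of lattices.

### Pairs

Let $E_1,E_2$ be quadratic étale $F$-algebras, with $O_{E_i}=O[x_i]$ and conjugation $x\mapsto\bar x$. Let $E_3\subset E_1\otimes E_2$ be the fixed algebra of simultaneous conjugation. A *pair* $\beta$ consists of embeddings of $E_1$ and $E_2$ in a central simple algebra of degree $2n$, making it free over each.

We recall the following from [HL, §§2.2–2.5]. The element
$$w=x_1x_2+\bar x_2\bar x_1$$
commutes with $x_1$ and $x_2$. Its reduced characteristic polynomial is the square of a monic polynomial $P_\beta$ over $F$, and $P_\beta(w)=0$. The invariant $\mathrm{Inv}(\beta)$ is the monic polynomial over $E_3$ obtained by replacing each root $\omega$ of $P_\beta$ with
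$$\frac{\omega-x_1\otimes\bar x_2-\bar x_1\otimes x_2}{(x_1-\bar x_1)\otimes(x_2-\bar x_2)}.$$

The pair is *regular semisimple* if $P_\beta$ is separable and $x_1x_2-x_2x_1$ is invertible. We always assume this. The centralizer of the pair is then $F[w]$. Let $\Gamma\subset F[w]^\times$ be generated by one uniformizer from each field factor.

Over $\bar F$, the standard $2n$-dimensional module is the sum of $n$ eigenplanes of $w$. On each plane $x_1$ and $x_2$ do not commute, so neither is scalar. Hence $\bar x_i$ is the adjugate of $x_i$, and on each plane
$$\operatorname{tr}x_i=\mathrm{Tr}_{E_i/F}\,x_i,\qquad \det x_i=\mathrm{Nm}_{E_i/F}\,x_i,\qquad w=\operatorname{tr}(x_1x_2).\tag{1}$$

We study pairs $\beta=(\beta^0,\beta^1)$ in a product of algebras of degrees $2a$ and $2b$, where $a,b\ge1$ and $a+b=n$. Here $P_\beta=P_{\beta^0}P_{\beta^1}$ and $\Gamma=\Gamma^0\times\Gamma^1$. Put
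$$\Theta=|\mathrm{Res}(P_{\beta^0},P_{\beta^1})|^{-1}
=|\mathrm{Disc}_{E_1}\mathrm{Disc}_{E_2}|^{-ab/2}\,|\mathrm{Res}(\mathrm{Inv}\,\beta^0,\mathrm{Inv}\,\beta^1)|^{-1},\tag{2}$$
where the absolute value on $E_3$ is $|\mathrm{Nm}(\cdot)|^{1/2}$.

### Orbital integrals

View a spherical Hecke function $f$ on $\mathrm{GL}_{2n}(F)$ as the function $f(g_1O^{2n},g_2O^{2n})=f(g_1^{-1}g_2)$ of two lattices. For a pair in $M_{2n}(F)$, the orbital integral is the finite sum
$$\mathrm{Orb}(\beta,f)=\sum_{\Gamma\backslash\{(\Lambda_1,\Lambda_2)\,:\,x_i\Lambda_i\subset\Lambda_i\}}f(\Lambda_1,\Lambda_2).$$

For a pair $\alpha$ of embeddings of $(F\times F,E_3)$, the first lattice splits as $\Lambda_1^+\oplus\Lambda_1^-$, and $O_{E_3}\otimes\Lambda_1^\pm$ embeds as a lattice in $F^{2n}$. Define $\mathrm{Orb}(\alpha,f,s)$ by inserting into the sum the transfer factor
$$\Omega=(-1)^{d_+}q^{s(d_--d_+)/2},\qquad d_\pm=[\Lambda_2:O_{E_3}\otimes\Lambda_1^\pm].$$

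Let $F^{2n}=V^0\oplus V^1$, with dimensions $2a$ and $2b$. Put $\operatorname{gr}\Lambda=(\Lambda^0,T)$, where $\Lambda^0=\Lambda\cap V^0$ and $T$ is the image of $\Lambda$ in $V^1$. Suppose $\alpha=(\alpha^0,\alpha^1)$. Indices are additive in exact sequences, and $\Lambda_1\mapsto O_{E_3}\otimes\Lambda_1^\pm$ is exact. Therefore
$$\Omega(\Lambda_1,\Lambda_2)=\Omega(\Lambda_1^0,\Lambda_2^0)\,\Omega(T_1,T_2).\tag{3}$$

Write the normalized constant term (partial Satake transform) of $f$ as $\sum_l f_l^0\otimes f_l^1$. In terms of lattices, its definition reads
$$\sum_l f_l^0(\Lambda_1^0,\Lambda_2^0)f_l^1(T_1,T_2)=q^\kappa\sum_{\operatorname{gr}\Lambda_1=(\Lambda_1^0,T_1)}f(\Lambda_1,\Lambda_2).\tag{4}$$
Here $\kappa=b[\Lambda_1^0:\Lambda_2^0]-a[T_1:T_2]$, and $\Lambda_2$ is any lattice with $\operatorname{gr}\Lambda_2=(\Lambda_2^0,T_2)$. The unit function $\mathbf 1$ has constant term $\mathbf 1\otimes\mathbf 1$.

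### Intersection numbers

Now let $E_1,E_2$ be fields, and let $W$ be the ring of integers of $\breve FE_1E_2$. Let $\mathbb X=\mathbb Y\times\mathbb X^1$ be a one-dimensional strict $\pi$-divisible $O$-module over $k$. Here $\mathbb Y$ is connected of height $2a$, and $\mathbb X^1$ is étale of height $2b$ with rational Tate module $V^1$. Let $\beta$ be a pair in
$$\mathrm{End}^0(\mathbb X)=D\times\mathrm{End}(V^1),$$
where $D$ is a division algebra of degree $2a$.

The Rapoport–Zink space $M$ classifies strict $\pi$-divisible $O$-modules $X$ with a *framing*, that is, a quasi-isogeny $\rho$ from the special fibre to $\mathbb X$. Its components are formal spectra of power series rings in $2n-1$ variables over $W$. Let $Z_i\subset M$ be the locus where $x_i$ lifts to an endomorphism acting on $\mathrm{Lie}\,X$ through $O_{E_i}\to W$. It is formally smooth of codimension $n$. Define $Z_i^0\subset M^0$ in the same way from $(\mathbb Y,\beta^0)$.

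We form products as formal schemes and then replace each component $\mathrm{Spf}\,A$ by $\mathrm{Spec}\,A$.

Hecke correspondences are the closures of the usual ones on the generic fibre ([D, §4]; this is also the definition in [LM, §3.2]). Explicitly, an *isogeny locus* in $M\times M$ is the locus where $\pi^N\rho_1^{-1}\rho_2$, for some given $N$, lifts to an isogeny $X_2\to X_1$. Its components are finite over the second factor $M$. A *Hecke component* is a reduced irreducible component $C$ of an isogeny locus that dominates a component of $M$.

Hecke components are generically étale over $M$. Fix a geometric generic point of $M$, with Tate module $\Lambda_2$. The points of all Hecke components above it correspond bijectively to the lattices $\Lambda_1\subset\Lambda_2\otimes F$, through the Tate module of $X_1$. Put $f(C)=f(\Lambda_1,\Lambda_2)$ and
$$\mathrm{Int}(\beta,f)=\sum_{C\bmod\Gamma}f(C)\,\bigl(C\cdot(Z_1\times Z_2)\bigr).$$
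We will see that the intersections are proper and that the sum is finite. In particular, $\mathrm{Int}(\beta,\mathbf 1)$ is the length of $\Gamma\backslash(Z_1\cap Z_2)$.

The formula of [LM] is stated for the following variant, which we also treat. For $m\in\mathbb Z_{\ge0}^r$, let $I(\beta,m)$ classify chains of isogenies
$$X_{(0)}\to\dots\to X_{(r)}$$
of degrees $q^{m_i}$, compatible with the framings, with $X_{(0)}\in Z_2$ and $X_{(r)}\in Z_1$. Let $\mathrm{Int}(\beta,m)$ be the length of $\Gamma\backslash I(\beta,m)$. Let $f(m)(\Lambda_1,\Lambda_2)$ count the increasing lattice chains from $\Lambda_2$ to $\Lambda_1$ with indices $m_i$. Put $|m|=\sum m_i$.

### The theorems

**Theorem A.** For pairs in $M_{2a}(F)\times M_{2b}(F)$,
$$\begin{aligned}\mathrm{Orb}(\beta,f)&=\Theta\sum_l\mathrm{Orb}(\beta^0,f_l^0)\,\mathrm{Orb}(\beta^1,f_l^1),\\
\mathrm{Orb}(\alpha,f,s)&=\Theta\sum_l\mathrm{Orb}(\alpha^0,f_l^0,s)\,\mathrm{Orb}(\alpha^1,f_l^1,s).\end{aligned}\tag{A1}$$
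For pairs in $\mathrm{End}^0(\mathbb X)$,
$$\mathrm{Int}(\beta,f)=\Theta\sum_l\mathrm{Int}(\beta^0,f_l^0)\,\mathrm{Orb}(\beta^1,f_l^1),\tag{A2}$$
$$\mathrm{Int}(\beta,m)=\Theta\sum_{m^0+m^1=m}q^{b|m^0|+a|m^1|}\,\mathrm{Int}(\beta^0,m^0)\,\mathrm{Orb}(\beta^1,f(m^1)).\tag{A3}$$
In each formula, $\Theta$ is the constant (2) of the pair on the left.

Now assume that $E_1$ or $E_2$ is unramified. A pair $\alpha$ of embeddings of $(F\times F,E_3)$ in $M_{2n}(F)$ *matches* $\beta$ if their invariants agree. For $\beta$ in a matrix algebra, the fundamental lemma (FL) asserts that $\mathrm{Orb}(\alpha,f,0)=\mathrm{Orb}(\beta,f)$. For $\beta$ in $\mathrm{End}^0(\mathbb X)$, the AFL asserts the vanishing of
$$\mathrm{Err}(\beta,f)=\frac1{\log q}\frac d{ds}\Big|_{s=0}\mathrm{Orb}(\alpha,f,s)-\mathrm{Int}(\beta,f).$$

**Theorem B.** If the FL holds for $\beta^1$ and the functions $f_l^1$, then
$$\mathrm{Err}(\beta,f)=\Theta\sum_l\mathrm{Err}(\beta^0,f_l^0)\,\mathrm{Orb}(\beta^1,f_l^1).$$
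Thus the FL and the basic AFL imply the AFL in all cases. If $E_1=E_2$, then unconditionally
$$\mathrm{Err}(\beta,\mathbf 1)=\Theta\cdot\mathrm{Orb}(\beta^1,\mathbf 1)\cdot\mathrm{Err}(\beta^0,\mathbf 1).$$
In this case the AFL for $(\beta^0,\mathbf 1)$ implies the AFL for $(\beta,\mathbf 1)$, and the two are equivalent whenever $\mathrm{Orb}(\beta^1,\mathbf 1)\ne0$. In particular, the AFL for $(\beta,\mathbf 1)$ holds if $\mathbb Y$ has height at most $4$.

**Remark.** Theorem 1.2 of [LM] is worded as an equivalence without the condition $\mathrm{Orb}(\beta^1,\mathbf 1)\neq0$. Its proof uses the same product formulas and needs the same condition for the converse. If $\mathrm{Orb}(\beta^1,\mathbf 1)=0$, the AFL for $\beta$ reads $0=0$. Every $\beta^0$ can be completed by such a $\beta^1$, by taking $w$ non-integral on $V^1$. A converse in this degenerate case would thus be the whole basic conjecture, which is proved neither there nor here.

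## 3. Serre–Tate coordinates

The following lemma is classical; compare [D, §4].

**Lemma 1.** Let $R$ be an Artinian local $W$-algebra with residue field $k$. Then $M(R)$ is the set of triples $(Y,T,\gamma)$, where $Y\in M^0(R)$, $T\subset V^1$ is a lattice, and $\gamma\in\mathrm{Hom}_O(T,Y(R))$.

An element $(\psi^0,\psi^1)\in\mathrm{End}^0(\mathbb X)$ lifts to a homomorphism $X\to X'$ if and only if $\psi^0$ lifts to $Y\to Y'$, $\psi^1T\subset T'$, and $\psi^0\gamma=\gamma'\psi^1$.

*Proof.* Let $Y$ be the identity component of $X$. The framing identifies $X/Y$ with some $V^1/T$. The map $X(R)\to V^1/T$ is onto, and its kernel $Y(R)$ is killed by some $\pi^N$. So $V^1\to V^1/T$ has a unique $O$-linear lift $\sigma:V^1\to X(R)$: send $v$ to $\pi^N$ times any lift of $\pi^{-N}v$. With $\gamma=\sigma|_T$, we get
$$X=(Y\oplus V^1)/\{(-\gamma(v),v):v\in T\}.$$
Conversely, this formula builds $X$ from any triple. It is framed because $\gamma$ vanishes over $k$.

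By the uniqueness of lifts, a homomorphism lifting $(\psi^0,\psi^1)$ carries $\sigma$ to $\sigma'\psi^1$. This gives the stated conditions. The displayed formula shows that they suffice. ∎

So $M$ is the total space of the formal groups $H=\mathrm{Hom}_O(T,Y)\cong Y^{2b}$ over $M^0$, one for each $T$.

Lattices in $V^0\oplus V^1$ have the same description. Take $Y=V^0/\Lambda^0$ and
$$\Lambda=\{(v^0,v): v\in T,\ v^0+\gamma(v)=0\text{ in }Y\}.$$
The criterion of Lemma 1 then describes when $(\psi^0,\psi^1)$ maps $\Lambda$ into $\Lambda'$.

In either setting, suppose that $x_i$ acts on $Y_i$ and $T_i$. Choose an $O_{E_i}$-basis $e_i$ of $T_i$, written as a column of $b$ vectors, and define
$$\varepsilon_i:H_i=\mathrm{Hom}_O(T_i,Y_i)\to Y_i^b,\qquad \gamma\mapsto\gamma(x_ie_i)-x_i\gamma(e_i).$$
The quadratic equation of $x_i$ shows that $v\mapsto\gamma(x_iv)-x_i\gamma(v)$ is conjugate-linear over $O_{E_i}$. Hence $x_i$ acts on $(Y_i,T_i,\gamma)$ exactly when $\varepsilon_i(\gamma)=0$.

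Since $\mathrm{Lie}\,X=\mathrm{Lie}\,Y$, it follows that $Z_i$ is the union, over the $x_i$-stable lattices $T_i$, of the kernels of $\varepsilon_i$ over $Z_i^0$.

## 4. The determinant

Let $T_i$ be $x_i$-stable. Either let $Y_i\in Z_i^0(k)$, or let $Y_i=V^0/\Lambda_i^0$ with $\Lambda_i^0$ stable under $x_i$. In the second case put $\mathbb Y=V^0/O^{2a}$ and $D=\mathrm{End}(V^0)$, and frame $Y_i$ by the identity of $V^0$.

Let $q^{[Y_1:Y_2]}$ be the degree of $\rho_1^{-1}\rho_2:Y_2\dashrightarrow Y_1$. As in (4), put $\kappa=b[Y_1:Y_2]-a[T_1:T_2]$. The framings and the identity of $V^1$ give a quasi-isogeny $\varphi:H_2\dashrightarrow H_1$.

The next statement corresponds to [LM, Prop. 4.8]. The use of reduced norms for such degrees goes back to [Li1, HL].

**Lemma 2.** The map $\varepsilon=(\varepsilon_1\varphi,\varepsilon_2):H_2\dashrightarrow Y_1^b\times Y_2^b$ is a quasi-isogeny of degree $\Theta q^\kappa$.

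*Proof.* Use the coordinates $(\gamma(e_2),\gamma(x_2e_2))$ on $H_2$. Through the framings, $\varepsilon$ becomes a matrix $U\in M_{2b}(D)$. An invertible matrix over $D$ has degree $|\mathrm{Nrd}|^{-1}$, by the elementary divisor theorem. So if $U$ is invertible, then
$$\deg\varepsilon=q^{b[Y_1:Y_2]}\,|\mathrm{Nrd}\,U|^{-1}.$$
Let $g\in\mathrm{GL}_{2b}(F)$ express the basis $(e_2,x_2e_2)$ in terms of $(e_1,x_1e_1)$. Then $|\det g|=q^{-[T_1:T_2]}$, so it suffices to prove
$$\mathrm{Nrd}(U)\,(\det g)^a=\mathrm{Res}(P_{\beta^0},P_{\beta^1}).\tag{5}$$

The matrices $U$ and $g$ are defined by linear algebra for any $E_i$-bases $e_i$ of $V^1$, also after extending scalars to $\bar F$. We check that the left side of (5) does not depend on the bases. For $h\in\mathrm{GL}_b(E_i)$, let $h_F$ be the induced change of $F$-basis.

- Replacing $e_1$ by $he_1$ replaces $(U,g)$ by $(\mathrm{diag}(\bar h,1)\,U,\ gh_F^{-1})$.
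- Replacing $e_2$ by $he_2$ replaces $(U,g)$ by $(\mathrm{diag}(1,\bar h)\,Uh_F^{-1},\ h_Fg)$.

Since $\mathrm{Nrd}\,\bar h=(\det h_F)^a$ and $\mathrm{Nrd}\,h_F=(\det h_F)^{2a}$, both changes preserve the left side of (5).

Now work over $\bar F$. In each eigenplane of $w$ in $V^1$, choose a vector $v$ that is an eigenvector of neither $x_1$ nor $x_2$. Use these $b$ vectors as both $e_1$ and $e_2$. Write
$$x_2v=(\lambda+\mu x_1)v,\qquad\mu\ne0.$$
The matrices $g$ and $U$ are now block diagonal. The plane of $v$ contributes the factor $\mu$ to $\det g$. It contributes to $U$ the block
$$\begin{pmatrix}-\mu^{-1}(\lambda+\mu x_1)&\mu^{-1}\\-x_2&1\end{pmatrix}.$$
Restrict the entries of this block to one of the $a$ eigenplanes of $w$ in the standard module of $D\otimes\bar F$. The determinant is $\mu^{-2}\det(x_2-\lambda-\mu x_1)$.

For $2\times2$ matrices we have
$$\det(x_2-\lambda-\mu x_1)=\mu\operatorname{tr}(x_1x_2)+c,$$
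where $c$ depends only on $\lambda$, $\mu$, and the traces and determinants of $x_1$ and $x_2$. By (1), on any eigenplane for $\beta^0$ or $\beta^1$ with eigenvalue $\omega$, this equals $\mu\omega+c$, with the same $c$.

On the plane of $v$, with eigenvalue $\omega^1$, the operator $x_2-\lambda-\mu x_1$ kills $v$. Hence $c=-\mu\omega^1$. So each pair of planes, with eigenvalues $\omega^0$ and $\omega^1$, contributes $\mu^{-1}(\omega^0-\omega^1)$ to $\mathrm{Nrd}\,U$. Multiplying over all pairs gives (5). ∎

**The unit function.** The product formulas for $f=\mathbf 1$ already follow. For each $T$ stable under $x_1$ and $x_2$, the corresponding part of $Z_1\cap Z_2$ is the kernel of $(\varepsilon_1,\varepsilon_2):H\to Y^{2b}$ over $Z_1^0\cap Z_2^0$. At closed points this map is an isogeny of degree $\Theta$, by Lemma 2 with $\kappa=0$. So its kernel is finite flat of rank $\Theta$, and
$$\mathrm{Int}(\beta,\mathbf 1)=\Theta\cdot\mathrm{Int}(\beta^0,\mathbf 1)\cdot\mathrm{Orb}(\beta^1,\mathbf 1).$$
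The same kernel counts lattices, which together with (3) gives (A1) for $f=\mathbf 1$.

## 5. All Hecke functions

Keep the notation of §4. Choose $N$ such that $\pi^N\varphi$ is a homomorphism, and let $\Delta$ be the image of
$$j=(\pi^N\varphi,\pi^N):H_2\to H_1\times H_2.$$
As a set, $\Delta$ does not depend on $N$. We compare two maps on $H_1\times H_2$: the map $\varepsilon_1\times\varepsilon_2$ and the second projection. By Lemma 2,
$$\text{their composites with } j \text{ are isogenies, with degrees in the ratio } \Theta q^\kappa:1.\tag{6}$$

### 5.1. Lattices

*Proof of (A1).* This is a form of Harish-Chandra descent. Fix $\operatorname{gr}\Lambda_1$ and $\operatorname{gr}\Lambda_2$, stable under $x_1$ and $x_2$ respectively. Then $f$ is a function of $(\gamma_1,\gamma_2)\in H_1\times H_2$. The unipotent group $1+\mathrm{Hom}(V^1,V^0)$ acts on these pairs through all translations by $\Delta$. So $f$ is constant on the cosets of $\Delta$.

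By (6), each coset contains $\Theta q^\kappa$ times as many points with $\varepsilon_1=\varepsilon_2=0$ as points with $\gamma_2=0$. Using (4), we get
$$\sum_{\varepsilon_1=\varepsilon_2=0}f=\Theta q^\kappa\sum_{\gamma_2=0}f=\Theta\sum_lf_l^0(\Lambda_1^0,\Lambda_2^0)f_l^1(T_1,T_2).$$
Now sum over the graded lattices modulo $\Gamma$, which acts freely on them. For $\alpha$, first multiply by (3). ∎

### 5.2. The same argument with multiplicities

For a finite module $\mathcal F$ over a noetherian local ring, let $\chi(u;\mathcal F)$ be the Euler characteristic of the Koszul complex of a sequence $u$. If $u$ is a regular sequence defining $Z$, then $(C\cdot Z)=\chi(u;\mathcal O_C)$. We use three textbook facts [BH, §4.7].

- **(K1)** If $\mathcal F$ is Cohen–Macaulay and $u$ is a system of parameters for it, then $\chi(u;\mathcal F)=\operatorname{length}(\mathcal F/u\mathcal F)$.
- **(K2)** Let $\mathcal F$ be supported on an integral closed subscheme $S$, and let $u$ be a system of parameters on $S$. Then $\chi(u;\mathcal F)$ is $\chi(u;\mathcal O_S)$ times the length of $\mathcal F$ at the generic point of $S$.
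- **(K3)** We have $\chi(z,u;\mathcal F)=\sum_i(-1)^i\chi(u;\mathcal F_i)$, where the $\mathcal F_i$ are the Koszul homology modules of $z$ on $\mathcal F$.

Work at a closed point of $Z_1\times Z_2$. The closed fibre of $M\times M\to M^0\times M^0$ is $H_1\times H_2$. Choose three sequences of functions:

- $z$, a system of $2a$ equations for $Z_1^0\times Z_2^0$;
- $u$, a lift of the $2b$ coordinate functions of $\varepsilon_1\times\varepsilon_2$, which are defined modulo $z$;
- $t$, the $2b$ fibre coordinates of the second factor $M$ over $M^0$.

By §3, $(z,u)$ defines $Z_1\times Z_2$. It has $2n$ terms, so it is a regular sequence.

**Lemma 3.** Every isogeny locus meets $H_1\times H_2$ set-theoretically inside $\Delta$. For every finite module $\mathcal F$ on $M\times M$ supported on $\Delta$,
$$\chi(u;\mathcal F)=\Theta q^\kappa\,\chi(t;\mathcal F).$$

*Proof.* By Lemma 1, the equation $\pi^N\gamma_1=(\pi^N\varphi)\gamma_2$ holds on the intersection for large $N$. Over $k$, multiplication by $\pi^N$ on $H_1$ is a power of Frobenius followed by an isomorphism. So the solution set of this equation projects bijectively to $H_2$. It contains $\Delta$, which surjects onto $H_2$, and therefore it equals $\Delta$.

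For $\mathcal F=j_*\mathcal O_{H_2}$, the formula follows from (6) and (K1). Since $\Delta$ is irreducible of dimension $2b$, (K2) extends it to all $\mathcal F$. ∎

We need properness only in the basic case. The obstruction used below also appears in [LM, Lemma 3.7].

**Lemma 4.** Every isogeny locus in $M^0\times M^0$ meets $Z_1^0\times Z_2^0$ in a disjoint union of Artinian schemes. Each $I(\beta^0,m^0)$ is also such a union.

*Proof.* Take a geometric point of either scheme. The modules $Y$ that occur are isogenous. So they share one rational Tate module, of dimension at most $2a$, on which both $x_1$ and $x_2$ act.

These two elements generate a noncommutative division subalgebra of $D$. Its centre contains the field $F[w]$ of degree $a$, so its dimension is at least $4a$. Hence the Tate module is zero.

In Lubin–Tate space this happens only at the closed point [D, §4]. So each $Y$ lies at a closed point of $M^0$, which proves the lemma. ∎

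*Proof of (A2).* Let $C$ be a Hecke component through our closed point. The closure $C^0$ of its image in $M^0\times M^0$ lies in an isogeny locus and dominates a component of $M^0$. So $C^0=\mathrm{Spec}\,A$ is a Hecke component. The map
$$C\to C^0\times_{M^0}M=\mathrm{Spec}\,A[[t]]$$
is a finite map of integral schemes of dimension $2n$. Let $d_C$ be its generic degree.

By Lemma 4, $C\cap\{z=0\}$ is supported in the closed fibre. By Lemma 3, it is supported in $\Delta$, where $u$ vanishes only at the closed point. So $C$ meets $Z_1\times Z_2$ properly.

Apply Lemma 3 to the Koszul homology of $z$ on $\mathcal O_C$. With (K3), and then (K2) over $A[[t]]$, this gives
$$\chi(z,u;\mathcal O_C)=\Theta q^\kappa\,\chi(z,t;\mathcal O_C)=\Theta q^\kappa d_C\,\chi(z;A).$$
In other words,
$$\bigl(C\cdot(Z_1\times Z_2)\bigr)=\Theta q^\kappa d_C\,\bigl(C^0\cdot(Z_1^0\times Z_2^0)\bigr).\tag{7}$$

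Now fix $(C^0,T_1,T_2)$ and a geometric generic point of $\mathrm{Spec}\,A[[t]]$. This point determines the Tate modules $\Lambda_2$, $\Lambda_2^0$ and $\Lambda_1^0$ of $X_2$, $Y_2$ and $Y_1$. Isogenies respect the connected–étale sequence. So the points above it, on all $C$ lying over $(C^0,T_1,T_2)$, are exactly the lattices $\Lambda_1$ with $\operatorname{gr}\Lambda_1=(\Lambda_1^0,T_1)$. Each $C$ contains $d_C$ of them. By (4),
$$q^\kappa\sum_Cf(C)\,d_C=\sum_lf_l^0(C^0)f_l^1(T_1,T_2).\tag{8}$$

Combine (7) and (8), and sum over the triples $(C^0,T_1,T_2)$ modulo $\Gamma$, which acts freely on them. This gives (A2). The sums are finite because $f$ has compact support, $\Gamma^0$ has finitely many orbits on $\pi_0(M^0)=\mathbb Z$, and the orbital integrals of $\beta^1$ are finite sums. ∎

*Proof of (A3).* By Lemma 1, a chain of $X$'s consists of a chain of $Y$'s of some type $m^0$, a chain of $T$'s of type $m^1=m-m^0$, and compatible maps $\gamma_{(i)}$. Fix a component $\mathrm{Spec}\,A$ of $I(\beta^0,m^0)$, which is Artinian by Lemma 4. Also fix a chain of lattices from an $x_2$-stable $T_2$ to an $x_1$-stable $T_1$. Then $\kappa=b|m^0|-a|m^1|$.

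Before imposing $u=0$, the map $\gamma_{(0)}$ is arbitrary, with coordinates $t$. Each later $\gamma_{(i)}$ is any extension to $T_{(i)}$ of the composite $T_{(i-1)}\to Y_{(i-1)}\to Y_{(i)}$. The restriction map
$$\mathrm{Hom}(T_{(i)},Y_{(i)})\to\mathrm{Hom}(T_{(i-1)},Y_{(i)})$$
is an isogeny of degree $q^{2am_i^1}$. So the ring $A'$ classifying the $\gamma_{(i)}$ is free of rank $q^{2a|m^1|}$ over $A[[t]]$.

Thus $A'$ is Cohen–Macaulay, and by Lemma 3 it is supported on $\Delta$. By (K1) and Lemma 3, the corresponding part of $I(\beta,m)$ has length
$$\chi(u;A')=\Theta q^\kappa\chi(t;A')=\Theta\,q^{b|m^0|+a|m^1|}\operatorname{length}A.$$
Summing modulo $\Gamma$ gives (A3). ∎

For lattices, the same count of extensions shows that $f(m)$ has constant term
$$\sum_{m^0+m^1=m}q^{b|m^0|+a|m^1|}f(m^0)\otimes f(m^1).$$
So for $f=f(m)$, Theorem B needs the basic AFL only for the functions $f(m^0)$ with $0\le m^0\le m$, as in [LM, Cor. 3.13].

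## 6. Proof of Theorem B

We use three known results, all of which are also used in [LM].

1. Every regular semisimple invariant comes from a pair $\alpha$ of embeddings of $(F\times F,E_3)$ in a matrix algebra, and this pair is unique up to conjugacy [HL, Prop. 2.5.6, Cor. 2.5.7].
2. If $\alpha^0$ matches a pair in a division algebra, then $\mathrm{Orb}(\alpha^0,f^0,0)=0$ for every spherical $f^0$ [HL, Prop. 3.3.3].
3. The FL holds for $f=\mathbf 1$ when $E_1=E_2$ is unramified [G].

By the first, we may take $\alpha=(\alpha^0,\alpha^1)$ with $\alpha^i$ matching $\beta^i$.

Say $E_1$ is unramified. Then $E_2$ and $E_3$ become isomorphic over $E_1$, so their discriminants have the same absolute value. The discriminants of $E_1$ and $F\times F$ are units. By (2), $\alpha$ and $\beta$ therefore have the same constant $\Theta$.

Differentiate (A1) at $s=0$. By the second result, only the derivatives of the factors for $\alpha^0$ contribute. By the FL, the other factors equal $\mathrm{Orb}(\beta^1,f_l^1)$. Dividing by $\log q$ and subtracting (A2) gives the first formula of Theorem B.

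The third result makes this formula unconditional when $E_1=E_2$ and $f=\mathbf 1$. The statement about height at most $4$ follows from the basic cases proved in [Li1, Li2]. ∎
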